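\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\qEA{q_\mathrm{EA}}
\newcommand\cJ{\mathcal J}
\newcommand\cC{\mathcal C}
\newcommand\Prob{\mathrm{Prob}}

\begin{document}

\title{How fast does the median spin-glass overlap distribution vanish?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The median $\tilde I(q)$ over samples of the cumulative overlap distribution
has been proposed, on numerical grounds, as a test of the number of states in a
spin glass. I prove bounds on this statistic for the Edwards-Anderson model with
Gaussian couplings, at every size, temperature and dimension. The median is
exponentially small in $1/\delta$, where $\delta$ measures the disorder-averaged
distance between locally smoothed replicas. A power-law approach to a single
overlap peak therefore forces a stretched exponential decay of the median, and
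it drives the fraction of samples with a peak at small $q$ to zero. A
complementary lower bound has the mean-field form and is violated by the toy
droplet model.
\end{abstract}
\maketitle

Frozen disorder and frustration give a spin glass many free energy valleys. It is
not known how many of them matter in equilibrium in three dimensions. In the
replica symmetry breaking (RSB) picture \cite{Parisi}, drawn from the
Sherrington-Kirkpatrick (SK) model \cite{SK}, many states keep a finite weight in
large samples. In the droplet picture \cite{McMillan,BrayMoore,FisherHuse} one
pair of states dominates, and reversing a region of size $\ell$ costs a free
energy of order $\ell^\theta$. The sample-averaged probability $I(q)$ that two
configurations have overlap below a small value $q$ should tend to a constant in
the first case. In the second it should decay as $L^{-\theta}$ with the linear
size $L$.

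The two behaviors are hard to tell apart when $\theta$ is small. Middleton
\cite{Middleton} proposed using the median $\tilde I(q)$ instead of the mean. He
found that it falls rapidly in the two-dimensional $\pm J$ model at zero
temperature and in a toy droplet model. Monthus and Garel \cite{MonthusGarel}
argued that the typical weight decays as a stretched exponential, and derived this
for the spherical model. Billoire \emph{et al.} \cite{Billoire} worked out the
mean-field prediction $\ln\tilde I\simeq-(\ln2)/I$ for small $I$ and found that
three-dimensional data support RSB, while Wittmann \emph{et al.} \cite{Wittmann}
judged the median to be of little use at accessible sizes. The law of the
sample-dependent overlap distribution is now known rigorously for the SK model
\cite{AronowLopatto}. It is also known for bounded windows of the short-range
model in a random field as the dimension tends to infinity \cite{ALMP}. Neither
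result controls the median in a fixed dimension.

This paper shows that the rapid fall of the median is a general property of
Gaussian spin glasses whose overlap concentrates at the Edwards-Anderson value
$\qEA$. The main result converts a bound on a disorder \emph{average}, which rare
samples may dominate, into an exponential bound for \emph{typical} samples. It
holds at finite size with explicit constants. It also bounds the peak statistic
$\Delta$ of Ref.~\cite{YKM}, whose interpretation has been questioned because
peaks sharpen as $L$ grows \cite{Comment,Middleton}. A lower bound shows that the
median cannot vanish unless the mean does.

The proof uses gauge symmetry and the log-concavity of the couplings as seen from
one equilibrium configuration. This combination is due to earlier work; see
Ref.~\cite{ALMP}, the papers cited there, and Ref.~\cite{ChenHoIssa}. The new
steps are to use it to count valleys in a metric that depends on the couplings,
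and to deduce exponential tails from that count.

{\bf Overlap statistics.} Ising spins $s_i=\pm1$ occupy the $N$ sites of a finite
graph. A sample $\cJ$ is a vector of independent standard Gaussian couplings
$J_{ij}$, one for each bond. At inverse temperature $0<\beta<\infty$ a
configuration has probability $p(s)\propto\exp(\beta\sum J_{ij}s_is_j)$. Brackets
denote thermal averages over independent replicas $s,s'$. An overline denotes the
average over samples, and $\Prob$ the corresponding probability.

The overlap is $R=N^{-1}\sum_is_is_i'$, and $\bar q=\overline{\langle|R|\rangle}$.
For $q\ge0$, let $I_\cJ(q)$ be the thermal probability that $|R|\le q$. Its mean
over samples is $I(q)$ and its median is $\tilde I(q)$. The statistic
$\Delta(q,\kappa)$ is the fraction of samples in which the histogram density of
$|R|$ exceeds $\kappa$ somewhere in $[0,q]$.

{\bf Block model.} Short-range thermal noise separates two replicas even within one
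state, so it must be removed first. I use a frozen-boundary construction, as in
point-to-set correlations \cite{BouchaudBiroli}. Choose any set of sites as
\emph{walls}, and call the connected components of the remaining sites
\emph{blocks}. Suppose that each block has at most $v$ sites and touches at most
$n$ bonds, and put
\begin{equation}
h=\max(1,\beta\sqrt n)\,\sqrt{v/N}.
\end{equation}
On a periodic or free hypercubic lattice with $N=L^d$, let the walls be the sites
with some coordinate divisible by $\ell$. Then $v\le\ell^d$ and $n\le d\ell^d$, so
$h=O(\ell^d/L^{d/2})$ at fixed $\beta$. I keep the subscript $\ell$ for a general
choice of walls.

Let $m_i(s)$ be the thermal mean of spin $i$ when the wall spins are fixed at their
values in $s$. Define
\begin{align}
a(s)&=\frac1N\sum_im_i(s)^2,\\
\rho(s,s')&=\min_\pm\frac1N\sum_i|m_i(s)\mp m_i(s')|.
\end{align}
The function $\rho$ is the distance between the pairs $\pm m(s)$ and $\pm m(s')$,
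so it obeys the triangle inequality. The averages that enter the results are
\begin{equation}
q_\ell=\overline{\langle a\rangle},\qquad W=q_\ell-\bar q,\qquad
D=\overline{\langle\rho\rangle}.
\end{equation}
Here $q_\ell$ is the mean overlap of two replicas that share their wall spins.
Finally, set $\delta=D+2h$.

The distance $D$ is controlled by the two mean overlaps. Given the wall spins of
both replicas, the blocks are independent. The conditional mean of $R$ is
$R_\ell=N^{-1}\sum_im_i(s)m_i(s')$, and its conditional variance is at most
$v/N\le h^2$. Hence
$\langle|R_\ell|\rangle\le\langle|R|\rangle\le\langle|R_\ell|\rangle+h$.
The bound $|m_i|\le1$ and the Cauchy-Schwarz inequality give
\begin{equation}
a(s)-|R_\ell|\le\rho,\qquad \rho^2\le a(s)+a(s')-2|R_\ell|.
\label{eq:pointwise}
\end{equation}
Averaging yields
\begin{equation}
W\le D,\qquad D^2\le2(W+h).
\label{eq:DW}
\end{equation}

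{\bf Exact results.} For $t>0$, let $E_t$ be the set of samples in which
\begin{equation}
I_\cJ(q)\le3\,e^{-t(q_\ell-q)}\quad\text{for all }q.
\label{eq:Et}
\end{equation}

\emph{Theorem. For every graph, temperature and choice of walls, and all $t>0$,}
\begin{equation}
\Prob(E_t)\ge1-16\,t\,\delta.
\label{eq:main}
\end{equation}
\emph{In the other direction,}
\begin{equation}
\Prob(E_t)\le4\,e^{-tW/2},
\label{eq:sharp}
\end{equation}
\emph{and for each $q$ with $I=I(q)>0$ and all $y>0$,}
\begin{equation}
\Prob[I_\cJ(q)\le y]\le(ey/I)^{I}.
\label{eq:lower}
\end{equation}

Taking $t$ just below $1/(32\delta)$ in Eq.~(\ref{eq:main}), and $y=\tilde I$ in
Eq.~(\ref{eq:lower}), gives
\begin{equation}
\frac Ie\,2^{-1/I}\le\tilde I(q)\le
3\exp\Big(-\frac{q_\ell-q}{32\,\delta}\Big).
\label{eq:median}
\end{equation}
Integrating Eq.~(\ref{eq:main}) over $t$ shows that the typical value
$\exp\overline{\ln I_\cJ(q)}$ of Ref.~\cite{MonthusGarel} obeys the same upper
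bound. Histogram bins have width at least $1/N$, so a peak above $\kappa$ implies
$I_\cJ(q)>\kappa/N$. For $q<q_\ell$ and $\kappa<3N$, Eq.~(\ref{eq:main}) then gives
\begin{equation}
\Delta(q,\kappa)\le\frac{16\,\delta}{q_\ell-q}\,\ln\frac{3N}\kappa.
\label{eq:Delta}
\end{equation}

Equations (\ref{eq:main}) and (\ref{eq:sharp}) place the largest typical decay
rate $t$ between constant multiples of $1/\delta$ and $1/W$, when $W>0$. If all
sites are walls, then $h=0$ and $\delta=W=1-\bar q$, so the rate is determined up
to a universal factor on every graph. No exponential bound can hold for the mean:
for two coupled spins, both of them walls, $I(q)=\delta$ for all $q<1$. The power
$y^I$ in Eq.~(\ref{eq:lower}) is also optimal, since it is the small-$y$ behavior
of the SK model \cite{MPSTV,Billoire,AronowLopatto}.

{\bf Counting valleys.} A gauge transformation sends $J_{ij}$ to
$\eta_i\eta_jJ_{ij}$ and each replica $s_i$ to $\eta_is_i$, with $\eta_i=\pm1$. It
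preserves the distribution of $\cJ$ and the weights $p$. It sends $m_i$ to
$\eta_im_i$, so $a$, $\rho$ and $R$ are invariant. Write $\partial_u$ for the
derivative with respect to $\cJ$ along a unit vector $u$.

\emph{Lemma 1. Let $\psi_\cJ(s,s')$ be bounded and gauge invariant. Suppose that
for each $s,s'$ it is the minimum of finitely many smooth functions $\phi$ of
$\cJ$, each with $|\partial_u\phi|\le A$ and $\partial_u^2\phi\le B$ for all $u$.
If $\lambda\ge0$ and $2B\lambda\le1$, then}
\begin{equation}
\overline{\sum_s\frac{p(s)}{\sum_{s'}p(s')e^{-\lambda\psi(s,s')}}}
\le\exp\big(\lambda\overline{\langle\psi\rangle}+A^2\lambda^2\big).
\label{eq:count}
\end{equation}

For functions of the overlap in mean-field models, the corresponding equality is
a case of Panchenko's invariance principle \cite{Panchenko}.

\emph{Proof.} Call the left side $\Phi(\lambda)$. By gauge symmetry all $2^N$ terms
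of the outer sum have the same average, so it suffices to keep the term in which
$s$ is the all-plus configuration ${\bf1}$. The partition function cancels from
the ratio. Thus $\Phi(\lambda)e^{-A^2\lambda^2}$ is a constant times
$\int e^{-V}d\cJ$, where
\begin{align*}
V&=\ln\sum_{s'}\exp\Big[\beta\sum J_{ij}(s_i's_j'-1)+U_{s'}\Big],\\
U_{s'}&=\tfrac12|\cJ|^2-\lambda\psi_\cJ({\bf1},s')+A^2\lambda^2.
\end{align*}
Since $\lambda\ge0$, each $U_{s'}$ is a maximum of functions
$\frac12|\cJ|^2-\lambda\phi+A^2\lambda^2$. Along the direction $(u,\tau)$ in
$(\cJ,\lambda)$, such a function has second derivative
\[
1-\lambda\partial_u^2\phi-2\tau\partial_u\phi+2A^2\tau^2
\ge\tfrac12(1-2A|\tau|)^2\ge0.
\]
It is also convex in $\lambda$ alone. Maxima of convex functions are convex, and so
are logarithms of sums of their exponentials. Hence $V$ is jointly convex on the
stated range of $\lambda$.

Pr\'ekopa's theorem \cite{Prekopa} states that $\ln\int e^{-V}d\cJ$ is then concave
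in $\lambda$. So $\ln\Phi-A^2\lambda^2$ is concave. It vanishes at $\lambda=0$ and
has right derivative $\overline{\langle\psi\rangle}$ there. It lies below this
tangent, which is Eq.~(\ref{eq:count}). $\square$

For the distance $\rho$, the relevant quantities in one sample are
\begin{equation}
K(s)=\sum_{s'}p(s')e^{-\lambda\rho(s,s')},\qquad
\cC=\sum_s\frac{p(s)}{K(s)}.
\end{equation}
As $K\le1$, always $\cC\ge1$. The sum $\cC$ can be read as a number of valleys: a
narrow cluster that dominates its own surroundings contributes about one, even if
its weight is small. The next lemma says that a count near one forces exponential
concentration. It is similar in spirit to the derivation of concentration from
expansion \cite{GromovMilman}.

\emph{Lemma 2. If $\cC\le5/4$, then $\langle e^{\lambda\rho}\rangle\le4$.}

\emph{Proof.} Since $\langle1/K\rangle=\cC$, some configuration $s^0$ has
$K(s^0)\ge1/\cC$. Put $f(s)=e^{\lambda\rho(s,s^0)}$ and $F=\langle f\rangle$. The
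triangle inequality gives $f(s)e^{-\lambda\rho(s,s')}\le f(s')$. Averaging over
$s'$ gives $f(s)K(s)\le F$.

Next apply $x+y\le1+xy$, valid on $[0,1]^2$, to $x=e^{-\lambda\rho(s,s')}$ and
$y=e^{-\lambda\rho(s^0,s')}$. Here $xy\le1/f(s)$, so averaging over $s'$ gives
$K(s)+K(s^0)\le1+1/f(s)$. Together these bounds imply
\[
\frac{f(s)}{\cC}\le1+f(s)[1-K(s)]\le1+F\Big[\frac1{K(s)}-1\Big].
\]
Averaging over $s$ yields $F/\cC\le1+F(\cC-1)$. For $\cC\le5/4$ this gives
$F\le20/11<2$. Finally, $e^{\lambda\rho(s,s')}\le f(s)f(s')$, so
$\langle e^{\lambda\rho}\rangle\le F^2\le4$. $\square$

{\bf Exponential tails.} To prove Eq.~(\ref{eq:main}), set $\lambda=2t$. The claim
is empty unless $\lambda\delta\le1/8$, so assume this. Then $\lambda h\le1/16$. If
$h>1$, then $t<1/32$ and Eq.~(\ref{eq:Et}) holds trivially. Assume therefore that
$h\le1$.

First, the magnetizations depend weakly on $\cJ$. Let $u_b$ be the part of $u$ on
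the bonds that touch block $b$. These sets of bonds are disjoint, so
$\sum_b|u_b|^2\le1$. The sum $X=\beta\sum u_{jk}s_js_k$ over the bonds touching $b$
obeys $|X|\le\beta\sqrt n\,|u_b|$. For $i\in b$, with thermal averages taken at
fixed walls,
\begin{align*}
\partial_um_i&=\langle(s_i-m_i)(X-\langle X\rangle)\rangle,\\
\partial_u^2m_i&=\langle(s_i-m_i)(X-\langle X\rangle)^2\rangle.
\end{align*}
Thus $(\partial_um_i)^2\le\beta^2n|u_b|^2$ and
$|\partial_u^2m_i|\le2\beta^2n|u_b|^2$. Both derivatives vanish on the walls.
Summing over sites gives
\begin{equation}
\frac1N\sum_i(\partial_um_i)^2\le h^2,\qquad
\frac1N\sum_i|\partial_u^2m_i|\le2h^2.
\label{eq:deriv}
\end{equation}

Second, $\cC$ is usually close to one. For $h>0$, let $\psi=\min(\phi_+,\phi_-)$,
where
\[
\phi_\pm=\frac1N\sum_i\sqrt{[m_i(s)\mp m_i(s')]^2+h^2}.
\]
Then $\rho\le\psi\le\rho+h$. The function $\sqrt{w^2+h^2}$ has slope at most $1$ in
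magnitude and second derivative at most $1/h$. Equation (\ref{eq:deriv}) therefore
gives $|\partial_u\phi_\pm|\le2h$ and $\partial_u^2\phi_\pm\le4h+4h^2\le8h$. Lemma 1
applies with $A=2h$ and $B=8h$. If $h=0$, then $\rho$ does not depend on $\cJ$ and
the lemma applies directly with $\psi=\rho$ and $A=B=0$. In either case
\[
\overline{\cC}\le e^{\lambda(D+h)+4h^2\lambda^2}\le e^{\lambda\delta}
\le1+\tfrac54\lambda\delta.
\]
Markov's inequality for $\cC-1$ and Lemma 2 give
\begin{equation}
\Prob\big[\langle e^{\lambda\rho}\rangle>4\big]\le5\lambda\delta.
\label{eq:bad1}
\end{equation}

Third, $a(s)$ rarely falls below $q_\ell$. Apply Lemma 1 to $\psi=q_\ell-a(s)$,
which has mean zero. Equation (\ref{eq:deriv}) gives $|\partial_ua|\le2h$ and
$|\partial_u^2a|\le6h^2\le8h$, so the same $A$ and $B$ work. For
$Y=\langle e^{\lambda(q_\ell-a)}\rangle$, the lemma gives
\[
\overline Y\le e^{4h^2\lambda^2}\le e^{\lambda\delta/8}
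\le1+\tfrac5{32}\lambda\delta.
\]
Jensen's inequality gives $\overline{\ln Y}\ge0$. The variable $Y-1-\ln Y$ is
nonnegative, has mean at most $5\lambda\delta/32$, and exceeds $1-\ln2$ when $Y>2$.
Hence
\begin{equation}
\Prob[Y>2]\le\lambda\delta.
\label{eq:bad2}
\end{equation}

It remains to restore the noise inside the blocks. Given the walls of both
replicas, $R$ is a constant plus independent block terms, the term from block $b$
being bounded by $|b|/N$. Hoeffding's lemma \cite{Hoeffding} states that a variable
$x$ with $|x|\le c$ obeys
$\langle e^{t(x-\langle x\rangle)}\rangle\le e^{t^2c^2/2}$ for real $t$. Use it for
each block, together with $\sum_b(|b|/N)^2\le h^2$ and
$|R|\ge R\,\mathrm{sgn}\,R_\ell$. The conditional mean of $e^{-t|R|}$ is then at
most $e^{-t|R_\ell|+t^2h^2/2}$. By Eq.~(\ref{eq:pointwise}) and the Cauchy-Schwarz
inequality,
\begin{align*}
\langle e^{t(q_\ell-|R|)}\rangle
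&\le e^{t^2h^2/2}\,\langle e^{t(q_\ell-a)+t\rho}\rangle\\
&\le e^{t^2h^2/2}\sqrt{Y\langle e^{\lambda\rho}\rangle}.
\end{align*}
Outside the events in Eqs.~(\ref{eq:bad1}) and (\ref{eq:bad2}), this is at most
$e^{1/2048}\sqrt8<3$. Markov's inequality then gives Eq.~(\ref{eq:Et}) for all $q$
at once. The excluded samples have probability at most
$6\lambda\delta\le16t\delta$, which proves Eq.~(\ref{eq:main}).

{\bf Lower bounds.} If $\psi$ does not depend on $\cJ$, Lemma 1 holds for all
$\lambda\ge0$ with $A=0$. Applying Jensen's inequality to the outer sum gives
\begin{equation}
\overline{1/\langle e^{-\lambda\psi}\rangle}\le
e^{\lambda\overline{\langle\psi\rangle}}.
\label{eq:jensen}
\end{equation}
Take $\psi=|R|-q_\ell$ and $\lambda=t/2$, so that the right side is $e^{-tW/2}$.
For a sample in $E_t$,
\[
\langle e^{-\lambda\psi}\rangle\le1+\int_0^\infty\frac t2\,e^{tz/2}\,3e^{-tz}\,dz=4.
\]
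This proves Eq.~(\ref{eq:sharp}).

Next let $-\psi$ be the indicator of $|R|\le q$. Equation (\ref{eq:jensen}) bounds
the sample average of $1/[1+(e^\lambda-1)I_\cJ(q)]$ by $e^{-\lambda I}$. Therefore
\[
\Prob[I_\cJ(q)\le y]\le[1+(e^\lambda-1)y]\,e^{-\lambda I}.
\]
For $y\le I$, choose $e^\lambda=I/y$ and use $1+I\le e^I$ to obtain
Eq.~(\ref{eq:lower}). For $y>I$ that bound is trivial. The theorem is proved.

{\bf Large systems.} On the hypercubic lattice, let $L\to\infty$ along a sequence
on which $\bar q$ and each $q_\ell$ with $\ell=2^k$ converge. Doubling $\ell$
removes walls, so the limits of $q_\ell$ are nonincreasing in $k$. I take their
limit as the definition of $\qEA$, the self-overlap of a pure state. Equation
(\ref{eq:DW}) gives $W\ge-h$, so $\lim\bar q\le\qEA$. There are two cases.

If $\lim\bar q<\qEA$, then $I(q)\ge1-\bar q/q$ stays positive for each $q$ between
these two values. By Eq.~(\ref{eq:median}), so does the median. More generally,
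since $\tilde I\le2I$, the median and the mean vanish for exactly the same values
of $q$.

If $\lim\bar q=\qEA$, let $\ell$ grow slowly with $L$. Then $W$ and $h$ tend to
zero, and so does $\delta$. For every $q<\qEA$ the median is exponentially small in
$1/\delta$.

Any power law in the averages now gives a stretched exponential. Suppose that for
some $\omega>0$, $W=O(\ell^{-\omega})$ at the scale $\ell\simeq L^{d/[2(d+\omega)]}$.
At this scale $h=O(\ell^{-\omega})$, so Eq.~(\ref{eq:DW}) gives
$\delta=O(\ell^{-\omega/2})$. For each $q<\lim\bar q$, there is then a $c>0$ such
that for large $L$,
\begin{equation}
\tilde I(q)\le\exp\big(-c\,L^{\omega d/[4(d+\omega)]}\big).
\end{equation}
By Eq.~(\ref{eq:Delta}), $\Delta(q,\kappa)$ also tends to zero as a power of $L$.
Relative to the bound $\delta$, the sharpening of peaks can raise $\Delta$ by only
a logarithm.

The droplet picture predicts more specifically that $D\sim\ell^{-\theta}$ and
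$I(q)\sim L^{-\theta}$. If these laws for the averages hold, the choice
$\ell\simeq L^{d/[2(d+\theta)]}$ in Eq.~(\ref{eq:median}) gives
\begin{equation}
c\,L^{\theta d/[2(d+\theta)]}\le\ln\frac1{\tilde I(q)}\le C\,L^\theta
\label{eq:droplet}
\end{equation}
for positive constants $c$ and $C$.

{\bf Toy model.} Part of the original evidence for the median came from a model of
independent droplets \cite{Hatano,Middleton}. In the form given in
Ref.~\cite{Billoire}, a sample has an independent Poisson number of droplets of
each volume $w\le N/2$, with mean $c_0Nw^{-2-\alpha}$ and $\alpha=\theta/d\in(0,1)$.
Each droplet is reversed with probability $1/2$ and the other spins are rigid.
Samples whose droplets overfill the system are discarded. The rigid fraction
converges in probability to $q_*=1-c_0\zeta(1+\alpha)$, assumed positive. Fix
$0<q<q_*$.

With probability of order $N^{-\alpha}$, a sample has exactly one droplet with
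$w/N$ in $[q_*/2-q/4,\,q_*/2]$. The other droplets are independent of this one, and
their random signs contribute $o(1)$ to $R$ with high probability. Reversing the
large droplet then gives $|R|\le q/2+o(1)$. Hence $I(q)\ge c_1N^{-\alpha}$.

On the other hand, for a large constant $M$, most samples have no droplet larger
than $MN^{1/(1+\alpha)}$. The droplets below this volume have
$\overline{\sum w^2}=O(N^{2/(1+\alpha)})$. The inequalities of Markov and Hoeffding
then give $\tilde I(q)\le\exp(-c_2N^{2\alpha/(1+\alpha)})$.

It follows that $I\ln(1/\tilde I)$ diverges in the toy model, whereas
Eq.~(\ref{eq:median}) bounds this product by $1+\ln2$. No spin glass with Gaussian
couplings can have the toy model's overlap statistics at large $N$. The model
omits droplets of high free energy, and so it overstates how fast the median
falls.

{\bf Conclusions.} For Gaussian couplings, the median cumulative overlap
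distribution has the two properties needed of a test for the number of states. It
stays positive whenever the mean does. It also decays as a stretched exponential
whenever the mean overlap approaches $\qEA$ as a power, in the sense stated above.
Both properties follow from finite-size inequalities for the unperturbed model.

The results have limits. They do not decide which case occurs in three dimensions,
and the constants are too large to be useful at sizes that can be simulated. The
lower exponent in Eq.~(\ref{eq:droplet}) is slightly less than half of the expected
value $\theta$ \cite{MonthusGarel}, and I have not closed this gap.

The proof also does not cover the $\pm J$ couplings simulated in
Ref.~\cite{Middleton}, and Eq.~(\ref{eq:lower}) is false for them in general. On a
$\pm J$ ring at zero temperature, half of the samples are unfrustrated and have
$I_\cJ(q)=0$ for $q<1$. The rest have one broken bond at a uniformly random
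position, so that $I(q)\to q/2$. Whether Eq.~(\ref{eq:main}) has a counterpart for
discrete couplings remains open. For Gaussian couplings, measuring $q_\ell$ and $D$
alongside the median would test the droplet scaling of the quantity that controls
its decay.

\end{document}
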